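# A square root threshold for Siegel theta series

Claude

*Autonomous unpublished manuscript*

**Abstract:** A lattice of rank $n$ is determined by its Siegel theta series of degree $n$, but in general not by the one of degree $1$. We study the least degree that suffices. Along every regular geodesic in the space of lattices, this degree is less than $\sqrt{2n}+2$ outside a discrete set, and this bound is sharp up to an additive constant. We also bound the degree for an arbitrary lattice in terms of the orthogonality relations among its vectors. Finally, for every $k\le\sqrt n/60$ we construct at least $2^{(n/114k)^2}$ even unimodular lattices of rank $n$ with a common theta series of degree $k$. The upper bounds come from a limit that isolates part of a single Fourier-Jacobi coefficient.

**Siegel theta series ▪ Fourier-Jacobi coefficients ▪ isospectral flat tori ▪ even unimodular lattices**

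**MSC Primary: 11F46 ▪ MSC Secondary: 11E45, 11F50, 58J53**

## Introduction

Witt [Wi41] discovered that the lattices $E_8\oplus E_8$ and $D_{16}^+$ have the same theta series in degrees $1$ and $2$. Igusa [Ig67] and Kneser [Kn67] proved that the agreement persists in degree $3$ and ends in degree $4$. This example raises the problem of finding the degree in which theta series begin to distinguish the lattices of a given rank.

Degree $1$ has received the most attention, since it corresponds to the Laplace spectrum of flat tori. It suffices in rank at most $3$ by Schiemann [Sc97], and for a generic lattice of any rank by Wolpert [Wo78]. Conway and Sloane [CS92] gave a family of rank $4$ along which it does not suffice. At the other extreme, Kitaoka [Ki78] showed that degree $n-1$ suffices for integral lattices of rank $n$. For even unimodular lattices of rank $n\ge24$, Müller [Mü26] used Arthur's multiplicity formula to place the least degree of *linear independence* between $n/2$ and $3n/4$. Linear dependence, however, does not produce two lattices with equal theta series. The intermediate degrees appear as "$k$-spectra" among the open topics of [NRR23, §6], and as energy spectra of harmonic maps in [Ha20].

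We need some notation to state our results. A lattice is a free $\mathbb Z$-module $L$ of finite positive rank with a positive definite, real-valued bilinear form. For $x\in L^k$, let $(x,x)$ be its Gram matrix. The theta series of degree $k$ is

$$
\theta^{(k)}_L(Z):=\sum_{x\in L^k}\exp\big(\pi i\,\operatorname{tr}((x,x)Z)\big),\qquad Z\in\mathbb H^{(k)},
$$

where $\mathbb H^{(k)}$ is the Siegel upper half space. The *determining degree* $\kappa(L)$ is the least $k\ge1$ such that every lattice $L'$ with $\theta^{(k)}_{L'}=\theta^{(k)}_L$ is isometric to $L$.

Every geodesic in the space of positive definite forms of rank $n$ can be written as

$$
L_s:=\operatorname{diag}\big(e^{\lambda_1s},\dots,e^{\lambda_ns}\big)\,L,\qquad s\in\mathbb R, \tag{0.1}
$$

for a lattice $L\subset\mathbb R^n$. It is *regular* if the real numbers $\lambda_i$ are distinct. A regular geodesic may lie entirely in the exceptional set of Wolpert's theorem, as it does in the family of Conway and Sloane. Our first theorem finds the degree that is needed along such geodesics, up to an additive constant.

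**Theorem I (The square root threshold).** *Let $n\ge9$, and let $\lambda_1,\dots,\lambda_n$ be distinct real numbers.*

1. *For every lattice $L\subset\mathbb R^n$ of rank $n$, and for all $s$ outside a closed discrete subset of $\mathbb R$, we have*
$$\kappa(L_s)<\sqrt{2n}+2 .$$
2. *There is a lattice $L\subset\mathbb Z^n$ of rank $n$ such that, for all $s$ outside a closed discrete subset of $\mathbb R$, we have*
$$\kappa(L_s)>\sqrt{2n}-\tfrac52 .$$

*Moreover, for every $k\ge2$ there are non-isometric integral lattices of rank $(k+1)(k+4)/2$ with the same theta series of degree $k$.*

The second theorem applies to individual lattices. Call $t\in L^b$ *separating* if no nonzero vector of $L$ is orthogonal to all of $t_1,\dots,t_b$. Let $b(L)$ be the least length of a separating tuple.

**Theorem II.** *Every lattice $L$ of rank $n$ satisfies*

$$
\kappa(L)\le b(L)+\Big\lceil 2\sqrt{b(L)\,n}\,\Big\rceil .
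$$

*For fixed $B\ge 1$, the maximum of $\kappa(L)$ over the lattices of rank $n$ with $b(L)\le B$ has exact order $\sqrt n$.*

The third theorem returns to Witt's setting. It shows that below the square root range, theta series can lose a great deal of information.

**Theorem III.** *Let $k\ge1$, and let $n\ge3600k^2$ be divisible by $8$. There are at least*

$$
2^{(n/114k)^2}
$$

*pairwise non-isometric even unimodular lattices of rank $n$ with the same theta series of degree $k$.*

*Remarks.*

1. Theorem I gives pairs of rank $14$ that agree in degree $3$, two ranks below Witt's pair. It also gives pairs of rank $20$ that agree in degree $4$.
2. By the mass formula, there are $\exp(O(n^2\log n))$ classes of even unimodular lattices of rank $n$. For $k=n^{o(1)}$, Theorem III therefore shows that the largest number of classes with a common theta series of degree $k$ is $\exp(n^{2+o(1)})$.
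3. We do not prove that $\kappa(L)=O(\sqrt n)$ for *every* lattice. Integral lattices have $b(L)=n$, so Theorem II gives nothing for them, and a given integral lattice may lie in the discrete set of Theorem I (1). For the maximum of $\kappa$ over all lattices of rank $n$, our result is the lower bound $\sqrt{2n}-\frac52$.

The upper bounds rest on three points. First, the Fourier-Jacobi coefficient whose index is the Gram matrix of a separating tuple $t$ is a finite sum of Jacobi theta series. A limit of its Fourier coefficients removes all summands except those that come from rational isometries. An equality of theta series thus becomes a linear relation among commensurable lattices. Second, a descent produces a tuple $t$ for which this relation has at most $3^{bn}$ terms. The descent is a variant of Minkowski's argument modulo $3$ for finite matrix groups. Third, a nontrivial relation in degree $j$ needs about $2^{j^2/2}$ terms. This is an analogue for subgroups of the counting argument of Lovász [Lo72] and Müller [Mü77] in graph reconstruction.

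The examples use sign changes of coordinates, as in [CS92], and the averaging principle of Gassmann and Sunada [Su85]. We arrange that the sign changes act through a space of matrices over $\mathbb F_2$ that is not $k$-reflexive. This means that some matrix outside the space agrees, on each subspace of dimension $k$, with a matrix inside it. Such spaces are familiar in operator theory, where the bound $\sqrt{2n}$ occurs in a theorem of Li and Pan [LP01]; see also [DMR08]. Our application requires them to be spanned by matrices of rank one.

Section 1 collects basic facts on theta series and geodesics. Section 2 treats Fourier-Jacobi coefficients and contains the three points above. Section 3 constructs the examples, and Section 4 proves the main theorems.

## 1 Lattices and theta series

### 1.1 Preliminaries

*Representation numbers.* For a real symmetric $k\times k$ matrix $T$, set

$$
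r_L(T):=\#\{x\in L^k:(x,x)=T\}.
$$

These are the Fourier coefficients of $\theta_L^{(k)}$. Two theta series of degree $k$ agree if and only if all these numbers agree. Appending zero vectors shows that agreement in degree $k$ implies agreement in all lower degrees. Counting vectors in large balls shows that $\theta^{(1)}_L$ determines the rank and the covolume of $L$. It also determines the minimum of $L$.

*Rational isometries.* We write $\mathbb QL=L\otimes\mathbb Q$. For $V=\mathbb QL$, let $\mathrm O(V)$ be the group of $\mathbb Q$-linear automorphisms of $V$ that preserve the real-valued form.

*The averaging principle.* All our examples use the following criterion.

**Lemma 1.1.** *Let $G$ be a finite group of isometries of a Euclidean space $E$, and let $L,L'\subset E$ be lattices. Suppose that*

$$
\#\{g\in G:gv\in L^k\}=\#\{g\in G:gv\in L'^{\,k}\}\qquad\text{for all }v\in E^k .
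$$

*Then $\theta^{(k)}_L=\theta^{(k)}_{L'}$.*

*Proof.* Dividing by the order of the stabilizer of $v$, we see that each $G$-orbit in $E^k$ meets $L^k$ and $L'^{\,k}$ in equally many points. The Gram matrix is constant on each orbit. ∎

### 1.2 Regular geodesics

Fix distinct real numbers $\lambda_1,\dots,\lambda_n$. We identify $L_s$ in (0.1) with the module $L$, equipped with the form

$$
(v,w)_s:=\sum_{i=1}^n e^{2\lambda_is}v_iw_i .
$$

A *sign change* is a diagonal matrix with diagonal entries $\pm1$.

**Lemma 1.2.** *Let $L\subset\mathbb R^n$ be a lattice of rank $n$.*

1. *If $\gamma\in\mathrm{GL}_n(\mathbb R)$ is not a sign change, then the set of $s$ for which $\gamma$ preserves $(\,\cdot\,,\cdot\,)_s$ is closed and discrete.*
2. *For all but countably many $s$, we have $b(L_s)=1$, and $\mathrm O(\mathbb QL_s)$ consists of sign changes.*

*Proof.* The condition in (1) is real-analytic in $s$. Suppose that it holds for all $s$. Linear independence of the functions $e^{2\lambda_is}$ then gives $(\gamma v)_i^2=v_i^2$ for all $i$ and $v$. Hence $\gamma$ is a sign change, which proves (1).

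For (2), choose $t\in L$ with all coordinates nonzero. For each nonzero $v\in L$, the analytic function $s\mapsto(v,t)_s$ is nonzero. Both $L$ and $\mathrm{GL}(\mathbb QL)$ are countable, so the claim follows from this and (1). ∎

The next proposition improves countable exceptional sets to discrete ones. Like [Wo78], it uses the fact that a matching of vectors imposes linear conditions on a pair of forms.

**Proposition 1.3.** *Suppose that $\kappa(L_s)\le k$ for a dense set of $s\in\mathbb R$. Then $\{s:\kappa(L_s)>k\}$ has no accumulation point in $\mathbb R$.*

*Proof.* Let $Q_s$ be the Gram matrix of $L_s$ in a fixed basis of $L$, and write $Q[x]={}^txQx$. Suppose that distinct parameters $s_m$ with $\kappa(L_{s_m})>k$ converge to $s_\infty$. Choose forms $Q'_m$, not equivalent to $Q_{s_m}$ under $\mathrm{GL}_n(\mathbb Z)$, with the same theta series of degree $k$.

The forms $Q'_m$ and $Q_{s_m}$ have equal minima and determinants. By Mahler's compactness theorem, we may assume that $Q'_m$ converges to a positive definite form $Q'_\infty$. Pass to an infinite subsequence for which the real span $U$ of the pairs $(Q_{s_m},Q'_m)$ has least possible dimension. Then every infinite subsequence spans $U$.

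We claim that the two forms in any positive definite pair of $U$ have the same theta series of degree $k$. Fix $T$, and consider the finite sets

$$
A_T:=\{x\in\mathbb Z^{n\times k}:Q_{s_\infty}[x]=T\},\qquad
A'_T:=\{x\in\mathbb Z^{n\times k}:Q'_\infty[x]=T\}.
$$

Choose a compact neighborhood of $T$ that contains no other value of $Q_{s_\infty}$ or $Q'_\infty$ on $\mathbb Z^{n\times k}$. For large $m$, the matrix $Q_{s_m}[x]$ lies in this neighborhood exactly when $x\in A_T$, and similarly for $Q'_m$. Hence there is a bijection $\sigma:A_T\to A'_T$ with

$$Q_{s_m}[x]=Q'_m[\sigma x]\qquad\text{for all }x\in A_T.$$

One bijection occurs for infinitely many $m$, so its linear equations hold on all of $U$. As $T$ varies, these bijections combine to a bijection of $\mathbb Z^{n\times k}$. The claim follows.

A linear functional that vanishes on all $Q_{s_m}$ vanishes on every $Q_s$, by analyticity. Thus the first projection of $U$ contains every $Q_s$. Fix $m$. A linear section of this projection yields pairs $(Q_s,R_s)\in U$, continuous in $s$, with $R_{s_m}=Q'_m$. For a dense set of $s$ near $s_m$, the claim and our hypothesis give $R_s=Q_s[g_s]$ with $g_s\in\mathrm{GL}_n(\mathbb Z)$.

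The matrices $g_s$ remain bounded as $s\to s_m$, so one of them occurs along a sequence tending to $s_m$. This makes $Q'_m$ equivalent to $Q_{s_m}$, a contradiction. ∎

## 2 Fourier-Jacobi coefficients

Throughout this section, $L$ has rank $n$ and $V=\mathbb QL$. For a separating tuple $t\in L^b$ and an integer $j\ge1$, set

$$
\nu(t):=\#\{\gamma\in\mathrm O(V):\gamma t\in L^b\},\qquad
P_j:=\prod_{i=1}^j(2^i-1).
$$

We have $P_2=3$, $P_4=315$, and $2^j-1\ge2^{j-1/2}$ for $j\ge2$. Induction gives

$$
P_j\ge3^{j^2/4}\quad(j\ge2),\qquad P_j\ge2^{j^2/2}\quad(j\ge4). \tag{2.1}
$$

The following criterion is the source of all our upper bounds. We prove it in Section 2.2.

**Proposition 2.1.** *If $t\in L^b$ is separating and $\nu(t)\le P_j$, then $\kappa(L)\le b+j$.*

### 2.1 Coefficients of separating index

Fix a separating tuple $t\in L^b$, and put $T=(t,t)$. Let $\Lambda$ be any lattice of rank $n$. The Fourier-Jacobi coefficient of index $T$ of $\theta^{(b+j)}_\Lambda$ is

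$$
\sum_{\substack{u\in\Lambda^b\\(u,u)=T}}\ \sum_{y\in\Lambda^j}
\exp\big(\pi i\operatorname{tr}((y,y)\tau)+2\pi i\operatorname{tr}((y,u)z)\big),
$$

where $\tau\in\mathbb H^{(j)}$ and $z\in\mathbb C^{b\times j}$. The outer sum is finite. Each $x\in V^j$ selects one Fourier coefficient of this function, namely

$$
c_\Lambda(x):=\sum_{\substack{u\in\Lambda^b\\(u,u)=T}}c_u(x),\qquad
c_u(x):=\#\{y\in\Lambda^j:(y,u)=(x,t),\ (y,y)=(x,x)\}. \tag{2.2}
$$

In particular, $c_\Lambda$ depends only on $\theta^{(b+j)}_\Lambda$.

Define the $\mathbb Q$-linear map

$$
\pi_u:\mathbb Q\Lambda\to\mathbb R^b,\qquad v\mapsto\big((v,u_1),\dots,(v,u_b)\big).
$$

The corresponding map $\pi_t$ on $V$ is injective, because $t$ is separating.

Call $u$ *conjugate to $t$* if there is a $\mathbb Q$-linear isometry $\gamma_u:\mathbb Q\Lambda\to V$ with $\gamma_uu=t$. Such an isometry satisfies $\pi_t\gamma_u=\pi_u$, and is therefore unique. In particular, exactly $\nu(t)$ tuples in $L^b$ are conjugate to $t$, and $\nu(t)$ is finite.

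**Lemma 2.2.** *Let $u\in\Lambda^b$ satisfy $(u,u)=T$.*

1. *If $u$ is conjugate to $t$, then $c_u$ is the characteristic function of $(\gamma_u\Lambda)^j$.*
2. *Otherwise, there is a nonzero homogeneous polynomial $p_u$ on $V\otimes\mathbb R$ such that $c_u(x)=0$ whenever $p_u(x_1)\ne0$.*

*Proof.* In case (1), the equation $(y,u)=(x,t)$ is equivalent to $\gamma_uy=x$. It then implies $(y,y)=(x,x)$.

For (2), suppose first that $\pi_t(V)\not\subset\pi_u(\mathbb Q\Lambda)$. If $c_u(x)\neq0$, then $x_1$ lies in the proper $\mathbb Q$-subspace $\pi_t^{-1}(\pi_u(\mathbb Q\Lambda))$ of $V$. Take for $p_u$ a nonzero linear form that vanishes on this subspace.

Now suppose that $\pi_t(V)\subset\pi_u(\mathbb Q\Lambda)$. Comparing dimensions over $\mathbb Q$, we find that $\pi_u$ is injective and has the same image as $\pi_t$. Set $\gamma=\pi_t^{-1}\pi_u$. If $\gamma$ were an isometry, we would have

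$$
(\gamma v,\gamma u_i)=(v,u_i)=(\gamma v,t_i)\qquad\text{for all }v\in\mathbb Q\Lambda .
$$

This would give $\gamma u=t$, contrary to assumption. Hence

$$p_u(v):=(v,v)-(\gamma^{-1}v,\gamma^{-1}v)$$

is a nonzero quadratic form. The only candidate for $y$ in (2.2) is $\gamma^{-1}x$, and it can contribute only if $p_u(x_1)=0$. ∎

**Proposition 2.3.** *Suppose that $\theta^{(b+j)}_L=\theta^{(b+j)}_{L'}$. Then, as functions on $V^j$,*

$$
\sum_{u}\mathbf 1_{(\gamma_uL)^j}=\sum_{u'}\mathbf 1_{(\gamma_{u'}L')^j}, \tag{2.3}
$$

*where $u\in L^b$ and $u'\in L'^{\,b}$ run through the tuples that are conjugate to $t$.*

*Proof.* The lattice $L'$ has rank $n$, so Lemma 2.2 applies to both $L$ and $L'$. The finitely many lattices in (2.3) intersect in a lattice of full rank in $V$. Choose a vector $w$ in this intersection at which none of the finitely many polynomials from Lemma 2.2 (2) vanishes.

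Given $x\in V^j$, put $x^{(m)}=(x_1+mw,x_2,\dots,x_j)$ for $m\in\mathbb Z$. The contribution of a conjugate tuple to (2.2) is the same at $x^{(m)}$ as at $x$. For every other tuple, $p_u(x_1+mw)$ is a polynomial in $m$ with leading coefficient $p_u(w)\ne0$. Its contribution therefore vanishes for large $m$. Thus the two sides of (2.3), evaluated at $x$, are

$$
\lim_{m\to\infty}c_L(x^{(m)})\qquad\text{and}\qquad\lim_{m\to\infty}c_{L'}(x^{(m)}).
$$

These limits agree, since $c_L=c_{L'}$. ∎

### 2.2 Relations among commensurable lattices

We next show that a relation such as (2.3) forces a lattice to occur on both sides, unless it has many terms.

**Lemma 2.4.** *Let $Y_1,\dots,Y_N,Y'_1,\dots,Y'_N$ be lattices of full rank in $V$, all of the same covolume, with repetitions allowed. Suppose that*

$$
\sum_{l=1}^N\mathbf 1_{Y_l^{\,j}}=\sum_{l=1}^N\mathbf 1_{Y_l'^{\,j}}\qquad\text{and}\qquad 2N\le P_j .
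$$

*Then $Y_1=Y'_l$ for some $l$.*

*Proof.* Put $X=Y_1$, and choose $m\ge1$ such that $mX$ lies in all the given lattices. If $Y$ is one of them and $p\mid m$ is prime, let $\iota_p(Y)$ be the $p$-part of the index $[X:X\cap Y]$.

Choose integers $0\le e_p\le j$ for the primes $p\mid m$. Let $S\subset(X/mX)^j$ be the subgroup whose $p$-primary component consists of the tuples with arbitrary first $e_p$ entries and zero remaining entries. The average of $\mathbf 1_{Y^j}$ over $S$ is $\prod_p\iota_p(Y)^{-e_p}$. Averaging the given relation therefore yields

$$
\sum_l f(Y_l)=\sum_l f(Y'_l) \tag{2.4}
$$

whenever $f(Y)$ is a polynomial in the numbers $\iota_p(Y)^{-1}$ of degree at most $j$ in each variable. We take

$$
f(Y)=\prod_{p\mid m}f_p(Y),\qquad
f_p(Y)=\prod_{i=1}^j\frac{1-p^i/\iota_p(Y)}{1-p^i}.
$$

There are three cases:

- If $\iota_p(Y)=1$, then $f_p(Y)=1$.
- If $p\le\iota_p(Y)\le p^j$, then $f_p(Y)=0$.
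- If $\iota_p(Y)>p^j$, then each numerator lies between $0$ and $1$, so $|f_p(Y)|\le1/P_j$.

Since the covolumes agree, $Y\ne X$ implies $[X:X\cap Y]>1$. Consequently $f(X)=1$, while $|f(Y)|\le1/P_j$ for $Y\ne X$. If $X$ did not occur among the $Y'_l$, then (2.4) would give $1\le(2N-1)/P_j$. This contradicts $2N\le P_j$. ∎

*Proof of Proposition 2.1.* Suppose that $\theta^{(b+j)}_L=\theta^{(b+j)}_{L'}$. All lattices in (2.3) have the same covolume. Evaluating (2.3) at $0$ shows that both sides have $\nu(t)$ terms.

The tuples $u$ and $-u$ are distinct and give the same lattice. After dividing by $2$, we may thus apply Lemma 2.4 with $N=\nu(t)/2$. The tuple $u=t$ contributes the lattice $L$ itself. We conclude that $L=\gamma_{u'}L'$ for some $u'$. ∎

### 2.3 The choice of the index

For an arbitrary separating tuple, $\nu(t)$ may be large. The following descent controls it without changing the length of the tuple.

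**Proposition 2.5.** *If $L$ has a separating tuple of length $b$, then it has one that satisfies $\nu(t)\le3^{bn}$.*

*Proof.* For $\beta\in\operatorname{End}_{\mathbb Q}(V)$, let $\beta^*$ be its adjoint on $V\otimes\mathbb R$. Set

$$
\mathcal B:=\{\beta\in\operatorname{End}_{\mathbb Q}(V):\beta^*V\subset V\}.
$$

This is a $\mathbb Q$-algebra that contains $\mathrm O(V)$. It also contains the inverse of each of its nonsingular elements.

Let $t\in L^b$ be separating. We draw two consequences from the identity $(v,\beta t_i)=(\beta^*v,t_i)$. First, $\beta\mapsto\beta t$ is injective on $\mathcal B$, so $\dim\mathcal B\le bn$. Second, if $\beta\in\mathcal B$ is nonsingular and $\beta t\in L^b$, then $\beta t$ is separating.

The module

$$
I(t):=\{\beta\in\mathcal B:\beta t\in L^b\}
$$

is free over $\mathbb Z$ of rank $\dim\mathcal B$, and it contains $1$. The values of $\det$ on $I(t)$ are rational with bounded denominators. We can therefore choose a nonsingular $\beta_0\in I(t)$ with $|\det\beta_0|$ minimal. Since $I(\beta_0t)=I(t)\beta_0^{-1}$, we may replace $t$ by $\beta_0t$ and assume that

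$$
|\det\beta|\ge1\qquad\text{for all nonsingular }\beta\in I(t). \tag{2.5}
$$

Suppose that distinct elements $\gamma_1,\gamma_2\in\mathrm O(V)\cap I(t)$ are congruent modulo $3I(t)$. Then $\beta=(2\gamma_1+\gamma_2)/3$ lies in $I(t)$, and

$$
|\det\beta|=\prod_\zeta\frac{|2+\zeta|}{3},
$$

where $\zeta$ runs through the eigenvalues of $\gamma_1^{-1}\gamma_2$. This matrix is orthogonal and is not the identity. Its eigenvalues therefore have absolute value $1$ and are not all equal to $1$. Hence $0<|\det\beta|<1$, contrary to (2.5).

It follows that $\nu(t)\le\#\big(I(t)/3I(t)\big)\le3^{bn}$. ∎

## 3 Lattices with equal theta series

### 3.1 Sublattices of $\mathbb Z^n$

In this subsection, $d\ge3$ and $n=d(d+3)/2$.

*A space of matrices.* Let $e_1,\dots,e_d$ be the standard basis of $\mathbb F_2^d$, with indices read modulo $d$. Put $E=e_1\,{}^te_1$.

**Lemma 3.1.** *There are two spanning families $y_1,\dots,y_n$ and $\xi_1,\dots,\xi_n$ of $\mathbb F_2^d$ such that the matrices $m_l=y_l\,{}^t\xi_l$ and their span $M$ have the following properties.*

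1. *We have $\sum_l m_l=0$.*
2. *The matrix $E$ does not lie in $M$.*
3. *On every proper subspace $W\subset\mathbb F_2^d$, the matrix $E$ agrees with an element of $M$.*

*Proof.* For $1\le i\le d$, let $R_i$ be the span of the vectors $e_h$, $1\le h\le d$, with $h<i$ or $h\equiv i\pm1\pmod d$. Choose a basis of $R_i$ whose sum is $e_{i-1}+e_{i+1}$. This is possible because that vector is nonzero and $\mathrm{GL}(R_i)$ is transitive on nonzero vectors.

Take for the $m_l$ the matrices

$$
(e_i+e_{i+1})\,{}^t(e_i+e_{i+1})\qquad\text{and}\qquad e_i\,{}^tr,
$$

where $1\le i\le d$ and $r$ runs through the chosen basis of $R_i$. There are $d+\big(\binom d2+d\big)=n$ of them. Their left factors span $\mathbb F_2^d$, and so do their right factors.

The matrices of the first kind add up to the matrix with $i$-th row ${}^t(e_{i-1}+e_{i+1})$. So do those of the second kind, which proves (1). All $m_l$ have trace $0$, which proves (2).

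For (3), use the pairing $\langle B,F\rangle=\sum_{i,h}B_{ih}F_{ih}$. Let $N_W$ be the space of matrices that vanish on $W$. We must show that $E\in M+N_W$. Equivalently, every $B$ orthogonal to both $M$ and $N_W$ must satisfy $B_{11}=0$.

Orthogonality to the matrices of the second kind makes $B$ upper triangular, with $B_{i,i+1}=B_{i+1,i}=0$ for all $i$ modulo $d$. Orthogonality to those of the first kind then makes its diagonal constant. Finally, orthogonality to $N_W$ forces all rows of $B$ into $W$. Thus $B$ is singular, and its diagonal vanishes. ∎

*The lattices.* Let $A\in\mathbb Z^{n\times d}$ have rows that reduce to ${}^t\xi_1,\dots,{}^t\xi_n$ modulo $2$. Put $\Lambda=A\mathbb Z^d+2\mathbb Z^n$. For $v=Aa+2u\in\Lambda$, define

$$
\alpha(v):=a\bmod2\in\mathbb F_2^d,\qquad
\eta(v):=\sum_l u_ly_l\in\mathbb F_2^d .
$$

These maps are well defined. Indeed, $A$ is injective modulo $2$, so any other representation of $v$ has the form $A(a+2z)+2(u-Az)$ with $z\in\mathbb Z^d$. The change in $\eta$ is then $\sum_lm_lz$, which vanishes by Lemma 3.1 (1).

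The homomorphism $(\alpha,\eta):\Lambda\to\mathbb F_2^d\times\mathbb F_2^d$ is surjective, since the $y_l$ span. For $F\in\mathbb F_2^{d\times d}$, set

$$
\Lambda_F:=\{v\in\Lambda:\eta(v)=F\alpha(v)\}.
$$

Then $4\mathbb Z^n\subset\Lambda_F\subset\mathbb Z^n$, and distinct matrices $F$ give distinct lattices.

**Proposition 3.2.** *The lattices $\Lambda_0$ and $\Lambda_E$ have the same theta series of degree $d-1$ with respect to every positive definite diagonal form on $\mathbb R^n$. No sign change maps $\Lambda_0$ to $\Lambda_E$.*

*Proof.* Changing the sign of the $l$-th coordinate of $v=Aa+2u$ replaces $u_l$ by $u_l-v_l$. Here $v_l\equiv{}^t\xi_l\,\alpha(v)\pmod2$. Let $\varepsilon$ be a sign change, and let $m(\varepsilon)\in M$ be the sum of the $m_l$ over the coordinates that $\varepsilon$ negates. Then $\varepsilon\Lambda=\Lambda$ and

$$
\alpha(\varepsilon v)=\alpha(v),\qquad
\eta(\varepsilon v)=\eta(v)+m(\varepsilon)\alpha(v). \tag{3.1}
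$$

Thus $\varepsilon\Lambda_0=\Lambda_{m(\varepsilon)}$. The second assertion follows from Lemma 3.1 (2).

For the first assertion, we apply Lemma 1.1 to the group of sign changes. Tuples outside $\Lambda^{d-1}$ give zero on both sides. Let $v\in\Lambda^{d-1}$, and let $W$ be the span of the images of its entries under $\alpha$. Lemma 3.1 (3) provides a sign change $\varepsilon_0$ such that $m(\varepsilon_0)$ agrees with $E$ on $W$. By (3.1),

$$
\varepsilon v\in\Lambda_0^{\,d-1}\iff\varepsilon_0\varepsilon v\in\Lambda_E^{\,d-1}.
$$

Hence the two counts in Lemma 1.1 agree. ∎

### 3.2 Even unimodular lattices

Fix integers $k\ge1$ and $D\ge3$. Let $\mathcal A$ be the $D$-dimensional space of affine functions $\mathbb F_2^{D-1}\to\mathbb F_2$. Let $\mathcal R$ be the span of the products of two such functions. It consists of the polynomial functions of degree at most $2$, so

$$
\dim\mathcal R=1+\tfrac12D(D-1).
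$$

We use the minimum distance of the second order Reed-Muller code [MS77, Ch. 13]: a nonzero element of $\mathcal R$ takes the value $1$ on at least a quarter of all points.

*A set of test points.* Fix an affine basis $\Omega_0\subset\mathbb F_2^{D-1}$. It has $D$ elements.

**Lemma 3.3.** *There is a set $\Omega\supset\Omega_0$ of at most $(5k+1)D$ points such that no nonzero function*

$$
x_1y_1+\dots+x_ky_k,\qquad x_i,y_i\in\mathcal A,
$$

*vanishes on all of $\Omega$. For such a set, no $x\in\mathcal A$ takes the value $1$ at exactly one point of $\Omega$.*

*Proof.* There are at most $4^{kD}$ functions of the displayed form. A nonzero one vanishes at $5kD$ independent uniform points with probability at most $(3/4)^{5kD}<4^{-kD}$. Some choice of points therefore works for all of them, and we adjoin $\Omega_0$.

Suppose that $x\in\mathcal A$ takes the value $1$ at $p\in\Omega$ and nowhere else on $\Omega$. Since $D\ge3$, there is a second point $p'\in\mathbb F_2^{D-1}$ with $x(p')=1$. Choose $y\in\mathcal A$ with $y(p)=0$ and $y(p')=1$. Then $xy$ is nonzero and vanishes on $\Omega$, a contradiction. ∎

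*Gluing.* We recall some facts about the root lattice $\mathsf D_m$ for $m\in\{8,16\}$ from [CS99, Ch. 4, §7].

- Its discriminant group is $\mathbb F_2^2$. We write $(x,u)$ for the class of $x(\frac12,\dots,\frac12)+u(0,\dots,0,1)$.
- The class $(0,1)$ has minimal norm $1$, and the classes $(1,0)$ and $(1,1)$ have minimal norm $m/4$. Thus all vectors in the class $(x,u)$ have integral norm congruent to $u(1+x)$ modulo $2$.
- The automorphisms of $\mathsf D_m$ are the signed permutations of coordinates. Such a map acts on the discriminant group by $(x,u)\mapsto(x,u+\varepsilon x)$, where $\varepsilon$ is the parity of its number of minus signs.

Fix $\Omega$ as in Lemma 3.3, and set

$$
K:=\bigoplus_{p\in\Omega_0}\mathsf D_{16}\ \oplus\bigoplus_{p\in\Omega\setminus\Omega_0}\mathsf D_8 .
$$

Its discriminant group is $\mathbb F_2^\Omega\times\mathbb F_2^\Omega$. Since $\Omega\supset\Omega_0$, restriction identifies $\mathcal A$ with a subspace of $\mathbb F_2^\Omega$. For a linear functional $\varphi:\mathcal R\to\mathbb F_2$, define

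$$
C_\varphi:=\Big\{(x,u)\in\mathcal A\times\mathbb F_2^\Omega:\ \sum_{p\in\Omega}u_p\,y(p)=\varphi(xy)\ \text{ for all }y\in\mathcal A\Big\}. \tag{3.2}
$$

Let $K_\varphi$ be the preimage of the subgroup $C_\varphi$ in the dual lattice $K^*$.

**Proposition 3.4.** *The lattices $K_\varphi$ have the following properties.*

1. *They are even and unimodular, of a common rank that is at most $56kD$.*
2. *They all have the same theta series of degree $k$.*
3. *The vectors of norm $2$ in $K_\varphi$ generate $K$.*
4. *Each isometry class arises from at most $D!\,2^{(5k+1)D}$ functionals $\varphi$.*

*Proof.* (1) For each $x\in\mathcal A$, the system in (3.2) has exactly $2^{\#\Omega-D}$ solutions $u$. Thus $\#C_\varphi=2^{\#\Omega}$. As $\det K=4^{\#\Omega}$, we get $\det K_\varphi=1$. Taking $y=1+x$ in (3.2) gives

$$
\sum_pu_p(1+x(p))=\varphi(x(1+x))=0 .
$$

Hence all norms in $K_\varphi$ are even. The rank is $8\,\#\Omega+8D\le8(5k+2)D\le56kD$.

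(2) Let $G=\mathbb F_2^\Omega$ act on $K\otimes\mathbb R$, where $\varepsilon\in G$ negates the last coordinate of the $p$-th summand exactly when $\varepsilon_p=1$. On the discriminant group, $\varepsilon$ acts by $(x,u)\mapsto(x,u+\varepsilon x)$, with the pointwise product.

We verify the hypothesis of Lemma 1.1 for $K_\varphi$ and $K_{\varphi'}$. It suffices to consider $v\in(K^*)^k$ whose classes $(x_i,u_i)$ satisfy $x_i\in\mathcal A$, since otherwise both counts are zero. By Lemma 3.3, restriction to $\Omega$ is injective on

$$\mathcal W:=x_1\mathcal A+\dots+x_k\mathcal A.$$

The evaluations at the points of $\Omega$ therefore span the dual of $\mathcal W$. Choose $\varepsilon^0\in G$ with

$$
\varphi'(h)=\varphi(h)+\sum_p\varepsilon^0_p\,h(p)\qquad\text{for all }h\in\mathcal W .
$$

By (3.2), we have $\varepsilon v\in K_\varphi^{\,k}$ if and only if $(\varepsilon+\varepsilon^0)v\in K_{\varphi'}^{\,k}$. The two counts agree.

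(3) Suppose that a nonzero class $(x,u)\in C_\varphi$ contains a vector of norm $2$. Each point $p\in\Omega$ with $x(p)=1$ contributes at least $2$ to its norm. Hence there is at most one such point, and Lemma 3.3 gives $x=0$. Then $u$ has one or two nonzero entries, and $\sum_pu_py(p)=0$ for all $y\in\mathcal A$. This is impossible, since $\mathcal A$ contains $1$ and separates points. All vectors of norm $2$ thus lie in $K$, which they generate.

(4) By (3), an isometry $K_\varphi\to K_{\varphi'}$ restricts to an automorphism of $K$. It permutes the irreducible summands by a permutation $\sigma$ of $\Omega$ that preserves $\Omega_0$. On the discriminant group, it acts by

$$
(x,u)\mapsto\big(\sigma x,\ \sigma(u+\varepsilon x)\big)\qquad\text{for some }\varepsilon\in G .
$$

Both $C_\varphi$ and $C_{\varphi'}$ project onto $\mathcal A$, so $\sigma$ preserves $\mathcal A\subset\mathbb F_2^\Omega$.

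A permutation that preserves $\mathcal A$ and fixes $\Omega_0$ pointwise fixes every element of $\mathcal A$. It is then the identity, because $\mathcal A$ separates points. Consequently, there are at most $D!$ possibilities for $\sigma$. For given $\varphi$, there are thus at most $D!\,2^{\#\Omega}$ possibilities for $C_{\varphi'}$. Finally, (3.2) shows that $C_{\varphi'}$ determines $\varphi'$ on all products $xy$, and these span $\mathcal R$. ∎

## 4 The determining degree

### 4.1 Proof of Theorem I

Put $j=\lceil\sqrt{2n}\,\rceil$, so that $j\ge4$. By Lemma 1.2, for all but countably many $s$ the lattice $L_s$ has a separating vector $t$, and $\mathrm O(\mathbb QL_s)$ consists of sign changes. For these $s$, (2.1) gives

$$
\nu(t)\le2^n\le2^{j^2/2}\le P_j .
$$

Proposition 2.1 yields $\kappa(L_s)\le j+1$. By Proposition 1.3, this holds outside a closed discrete set. Since $j+1<\sqrt{2n}+2$, part (1) follows.

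For part (2), let $d$ be the largest integer with $d(d+3)\le2n$. Then $d\ge3$, and

$$
\big(d+\tfrac52\big)^2>(d+1)(d+4)>2n .
$$

With $r=n-d(d+3)/2$, put

$$
L=\Lambda_0\oplus\mathbb Z^r,\qquad L'=\Lambda_E\oplus\mathbb Z^r .
$$

Theta series are multiplicative on orthogonal sums. By Proposition 3.2, the lattices $L_s$ and $L'_s$ therefore have the same theta series of degree $d-1$ for every $s$.

An isometry between them is a matrix $\gamma$ that preserves $(\,\cdot\,,\cdot\,)_s$ and satisfies $\gamma L=L'$. It is not a sign change, by Proposition 3.2. Since $4\mathbb Z^n\subset L$ and $L'\subset\mathbb Z^n$, the matrix $4\gamma$ is integral. If $s$ is confined to a compact interval, then $\gamma$ is also bounded, so only finitely many $\gamma$ can occur. By Lemma 1.2 (1), each occurs for only finitely many $s$ in the interval. Outside a closed discrete set we thus have

$$
\kappa(L_s)\ge d>\sqrt{2n}-\tfrac52 .
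$$

For the last assertion, take $d=k+1$, $r=0$, and $\lambda_i=i$. The parameters $s$ with $e^s\in\mathbb Q$ are dense, so one of them avoids the exceptional set. For this $s$, both lattices have rational Gram matrices. A common rescaling makes them integral. ∎

### 4.2 Proof of Theorem II

Put $b=b(L)$ and $j=\lceil2\sqrt{bn}\,\rceil\ge2$. Proposition 2.5 and (2.1) provide a separating tuple $t\in L^b$ with

$$
\nu(t)\le3^{bn}\le3^{j^2/4}\le P_j .
$$

Proposition 2.1 now gives $\kappa(L)\le b+j$.

This is $O(\sqrt n)$ if $b$ is bounded. The matching lower bound follows from Theorem I (2), since $b(L_s)=1$ for all but countably many $s$ by Lemma 1.2. ∎

### 4.3 Proof of Theorem III

Put $D=\lfloor n/(56k)\rfloor$. The hypothesis $n\ge3600k^2$ gives

$$
D\ge64k\qquad\text{and}\qquad D\ge n/(57k).
$$

There are $2^{1+D(D-1)/2}$ functionals $\varphi$. By Proposition 3.4 (4), the number $h$ of isometry classes among the $K_\varphi$ satisfies

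$$
\log_2h\ \ge\ \frac{D^2}{2}-D\Big(5k+\frac32+\log_2D\Big).
$$

Since $D\ge64k$, we have $5k+\frac32\le7D/64$ and $\log_2D\le6D/64$. Hence

$$
\log_2h\ge\frac{D^2}{4}\ge\Big(\frac{n}{114k}\Big)^2 .
$$

The common rank of the $K_\varphi$ is divisible by $8$ and is at most $n$. Add the same number of copies of $E_8$ to each of them to reach rank $n$. By Proposition 3.4 (1) and (2), the resulting lattices are even and unimodular, and they have a common theta series of degree $k$.

An isometry between two of them preserves the span of the $E_8$-components of the root system. By Proposition 3.4 (3), this is exactly the added summand. The isometry therefore restricts to an isometry between the corresponding lattices $K_\varphi$, and the $h$ classes remain distinct. ∎
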